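\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\D}{\mathbb D}
\newcommand{\UH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Zn}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\operatorname{red}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[A Tits alternative for self-maps of the disc]{A Tits alternative, growth, and centralizers for holomorphic self-maps of the unit disc}
\author{Claude}
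\date{Autonomous unpublished manuscript}

\begin{abstract}
The work of Shields, Pranger, Behan and Cowen, recently extended by Contreras, D\'{\i}az-Madrigal and Gumenyuk, provides common fixed points and simultaneous linearization for commuting holomorphic self-maps of the disc. We show that commutativity itself follows from much weaker hypotheses. Two self-maps with a common boundary regular fixed point either commute or generate a semigroup containing a free semigroup of rank two. No univalence or further boundary regularity is assumed. With no hypothesis on fixed points, a finitely generated cancellative semigroup of self-maps either has exponential growth or, apart from two explicit families of polynomial growth, is abelian. Cancellativity cannot be omitted: two parabolic self-maps can generate a semigroup of intermediate growth, or one of exponential growth with no free subsemigroup of rank two. Finally, we determine all countable semigroups that occur as centralizers of parabolic self-maps of positive hyperbolic step.
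\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The holomorphic self-maps of the unit disc $\D$ form a semigroup $\Hol(\D)$ under composition. Most of what is known about its algebraic structure concerns commuting elements. Shields~\cite{Sh} and Behan~\cite{Beh} found common fixed points of commuting maps. Pranger~\cite{Pr} described the \emph{centralizer}
\[
 \Zn(\varphi):=\{\psi\in\Hol(\D):\psi\circ\varphi=\varphi\circ\psi\}
\]
of a locally injective map with an attracting fixed point. Cowen~\cite{Co2} related commutativity of fixed point free maps to \emph{simultaneous linearization}. A family $\mathcal F\subset\Hol(\D)$ admits simultaneous linearization if there is a holomorphic $h:\D\to\C$ with
\[
 h\circ\psi=h+c(\psi)\qquad\text{for all }\psi\in\mathcal F,
\]
where the constants $c(\psi)$ are not all zero.

Contreras, D\'{\i}az-Madrigal and Gumenyuk~\cite{CDG1,CDG2} have recently settled the simultaneous linearization problem for centralizers of parabolic maps. If $\varphi$ has zero hyperbolic step, then $\Zn(\varphi)$ is abelian. If the step is positive, $\Zn(\varphi)$ need not be abelian, and a subset can be linearized together with $\varphi$ exactly when its elements commute. This leaves two basic questions. How far from abelian must a non-abelian semigroup of self-maps be? And which non-abelian semigroups are centralizers?

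The model for an answer to the first question is the alternative of Tits~\cite{Ti} for linear groups. Bell, Huang, Peng and Tucker~\cite{BHPT} proved that a finitely generated semigroup of complex rational functions has polynomial growth or contains a \emph{free pair}, that is, two elements which freely generate a free semigroup; see also~\cite{Bea}. Navas~\cite{Na} excluded intermediate growth for groups of $C^{1+\alpha}$ diffeomorphisms of a compact interval. These results rest on height functions and on smoothness up to the boundary, respectively. Neither is available for a general element of $\Hol(\D)$, which may have infinite valence and critical points accumulating at its Denjoy--Wolff point.

Our first result, Theorem~\ref{TH_Tits}, is a Tits alternative for semigroups with a common fixed point, in $\D$ or regular on $\partial\D$. In the boundary case it has no exceptions: \emph{the semigroup is abelian or contains a free pair}. In particular, free pairs are the only obstruction to simultaneous linearization inside a parabolic centralizer.

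The second result, Theorem~\ref{TH_growth}, assumes nothing about fixed points. It lists all finitely generated cancellative semigroups of subexponential growth in $\Hol(\D)$. All of them have polynomial growth, and those generated by non-elliptic maps are abelian. The proof extends the theorems of Shields and Behan from commuting maps to such semigroups, see Theorem~\ref{TH_fixed}.

In contrast to the rational case, the alternative fails in $\Hol(\D)$ as a whole. In the Appendix we construct two parabolic self-maps generating a semigroup of intermediate growth, and two generating a semigroup of exponential growth without free pairs.

We answer the second question for countable centralizers. Theorem~\ref{TH_centralizers} gives necessary and sufficient conditions, in the spirit of Pranger's description, for a countable semigroup to be the centralizer of a parabolic map of positive step. For instance, the product of $\N_0$ with a free monoid of any finite rank occurs.

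Two matters are left open. We do not classify uncountable centralizers, and we do not know whether every cancellative semigroup of exponential growth in $\Hol(\D)$ contains a free pair.

The main difficulty is the parabolic case of Theorem~\ref{TH_Tits}. Orbits may approach the common fixed point tangentially, where the Julia--Wolff--Carath\'eodory theorem gives no information. We show that the deviation of the maps from affine ones is controlled by the loss in the Schwarz--Pick inequality. Commutators of high order are then so close to the identity that this loss absorbs their effect along every orbit. The contraction of commutators near the identity is an idea of Zassenhaus, used for analytic maps by Ghys~\cite{Gh}. The algebraic end of the proof adapts arguments of Milnor~\cite{Mi} and Rosenblatt~\cite{Ro} on solvable groups and uses words introduced by Mal'cev~\cite{Ma}. The case of an interior fixed point is elementary and is included for completeness; compare~\cite{Hi} for semigroups of power series.

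Section~\ref{S_prelim} collects preliminaries. Sections~\ref{S_Tits}, \ref{S_growth} and~\ref{S_centralizers} treat the Tits alternative, growth and centralizers, respectively.

\section{Preliminaries and auxiliary results}\label{S_prelim}

For the classical facts used below we refer to~\cite{Ab}.

\subsection{Notation}
We write $\UH$ for the upper half-plane and $\N_0:=\N\cup\{0\}$. The hyperbolic distance of curvature $-1$, in $\D$ or in $\UH$, is denoted by $\rho$. Products and powers of self-maps refer to composition, so that $fg=f\circ g$. All subsemigroups of $\Hol(\D)$ are assumed to consist of \emph{non-constant} maps. The derived series of a group $G$ is denoted by $G^{(1)}\supset G^{(2)}\supset\cdots$.

\subsection{Free pairs and growth}
Two elements $a,b$ of a semigroup form a \emph{free pair} if distinct words in $a,b$ represent distinct elements. Given a finite set of generators of a semigroup $S$, let $\gamma(n)$ be the number of elements represented by non-empty words of length at most $n$. The growth of $S$ is \emph{polynomial} if $\gamma(n)=O(n^k)$ for some $k$, \emph{subexponential} if $\log\gamma(n)=o(n)$, and \emph{exponential} if it is not subexponential. It is \emph{intermediate} if it is subexponential but not polynomial. A free pair forces exponential growth.

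By the Identity Principle, non-constant holomorphic maps can be cancelled on the right: $us=vs$ implies $u=v$. We call $S$ \emph{cancellative} if $su=sv$ also implies $u=v$, for $s,u,v\in S$. Abelian semigroups and semigroups of univalent maps are cancellative.

\begin{lemma}\label{LM_relation}
Let $S$ be a semigroup without free pairs, contained in $\Hol(\D)$ or in a group.
\begin{enumerate}
\item For any $a,b\in S$ there are words $U,V$ in $a,b$, of equal length, such that $Ua=Vb$.
\item If $S$ is contained in a group, then every element of the subgroup generated by $S$ has the form $u^{-1}v$ with $u,v\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take distinct words $u,v$ representing the same element and cancel their longest common final segment. If one of them becomes empty, multiply both on the left by the letter with which the other does not end. Now $u$ and $v$ end with different letters, and $uv=vu$ is a relation of the required form. In a group, (1) gives $ba^{-1}=V^{-1}U$. Hence all inverses in a product can be moved to the left, which proves~(2).
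\end{proof}

\subsection{Regular fixed points and germs}\label{SS_germs}
For $\zeta\in\partial\D$ put $b_\zeta(x):=\log\big(|\zeta-x|^2/(1-|x|^2)\big)$. We use Julia's Lemma in the following form. Suppose that $f\in\Hol(\D)$, $z_n\to\zeta\in\partial\D$, $f(z_n)\to\zeta'$, and $\rho(0,z_n)-\rho(0,f(z_n))\to r\in\R$. Then $\zeta'\in\partial\D$, the map $f$ has angular limit $\zeta'$ and finite angular derivative at $\zeta$, and
\begin{equation}\label{EQ_Julia}
 b_{\zeta'}(f(x))\le b_\zeta(x)+r\qquad\text{for all }x\in\D.
\end{equation}
Equality at one point implies that $f$ is an automorphism.

A \emph{regular fixed point} of $f$ is either a fixed point in $\D$, or a point $\tau\in\partial\D$ at which $f$ has angular limit $\tau$ and finite angular derivative. A map without fixed points in $\D$ is \emph{non-elliptic}. Its iterates converge to a regular fixed point on $\partial\D$, the Denjoy--Wolff point. The map is \emph{parabolic} if the angular derivative there is $1$, and \emph{hyperbolic} otherwise.

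After passing to $\UH$ with $\tau=\infty$, the maps having $\tau\in\partial\D$ as a regular fixed point are those of the form
\begin{equation}\label{EQ_Nev}
 f(z)=\lambda z+p(z),\qquad p(z)=c+\int_\R\Big(\frac1{x-z}-\frac{x}{1+x^2}\Big)\,dm(x).
\end{equation}
Here $\lambda>0$, $c\in\R$, and $m\ge0$ is a measure with $\int(1+x^2)^{-1}dm<\infty$. For $f\ne\id$, the case $\lambda=1$ is that of a parabolic map with Denjoy--Wolff point $\infty$.

Let $\Gamma(\theta,R):=\{z:|z|>R,\ \theta<\arg z<\pi-\theta\}$. Consider functions $F$ that, for every $\theta\in(0,\pi/2)$, are holomorphic in some $\Gamma(\theta,R)$ and satisfy $F(z)/z\to\lambda(F)\in(0,\infty)$ as $z\to\infty$ there. Identify two such functions if they agree at $iy$ for all large $y$, and let $\mathcal G$ be the set of the resulting \emph{germs}.

\begin{lemma}\label{LM_germs}
Under composition, $\mathcal G$ is a torsion-free group, and the semigroup of all maps~\eqref{EQ_Nev} embeds in it.
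\end{lemma}

\begin{proof}
By Cauchy's estimates, $F'\to\lambda(F)$ in every sector. Hence $F$ is univalent in the convex set $\{\theta<\arg z<\pi-\theta,\ \Im z>R\}$ for large $R$. By Rouch\'e's Theorem its inverse is again a germ in $\mathcal G$. The embedding is injective by the Identity Principle. If $F^n=\id$, then the pointwise sum $H:=\id+F+\dots+F^{n-1}$ belongs to $\mathcal G$ and satisfies $HF=H$, so $F=\id$.
\end{proof}

\subsection{Holomorphic models and commuting parabolic self-maps}
Let $\varphi\in\Hol(\D)$ be parabolic. By~\cite{Co1}, there are $\Omega_\varphi\in\{\C,\UH,-\UH\}$ and a holomorphic $h:\D\to\Omega_\varphi$ such that
\begin{equation}\label{EQ_model}
 h\circ\varphi=h+1,\qquad \bigcup_{n\ge0}\big(h(\D)-n\big)=\Omega_\varphi,
\end{equation}
and $h$ is univalent in a $\varphi$-invariant domain which every orbit enters. Conversely, a self-map admitting such a function is parabolic. The \emph{Koenigs function} $h$ is unique up to an additive constant. The map $\varphi$ has \emph{positive hyperbolic step} if and only if $\Omega_\varphi\neq\C$. In that case we normalize by $\Re h(0)=0$. Complex conjugation reduces the case $\Omega_\varphi=-\UH$ to $\Omega_\varphi=\UH$.

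Let $T(w):=w+1$ and $\mathcal P:=\{g\in\Hol(\UH):gT=Tg\}$.

\begin{theorem}\label{TH_known}
Let $\varphi$ be parabolic, with Denjoy--Wolff point $\tau$ and Koenigs function~$h$.
\begin{enumerate}
\item The function $h$ is univalent in $V_\varphi:=\{z:\tanh(\rho(z,\varphi(z))/2)<1/3\}$, and $\psi(V_\varphi)\subset V_\varphi$ for all $\psi\in\Zn(\varphi)$.
\item If $\psi\in\Zn(\varphi)$ and $(\psi(z)-z)/(\varphi(z)-z)$ has angular limit $1$ at $\tau$, then $\psi=\varphi$.
\item For $\Delta\subset\Zn(\varphi)$, the family $\Delta\cup\{\varphi\}$ admits simultaneous linearization if and only if the elements of $\Delta$ commute pairwise.
\item If $\Omega_\varphi=\UH$, then $\rho(\varphi^n(z),\varphi^{n+1}(z))\to\rho(h(z),h(z)+1)$ for all $z$, and for each $\psi\in\Zn(\varphi)$ there is a unique $g_\psi\in\mathcal P$ with $h\circ\psi=g_\psi\circ h$.
\item Every $g\in\mathcal P$ is a real translation or has the form $g(w)=w+F(e^{2\pi iw})$ with $F:\D\to\UH$ holomorphic.
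\end{enumerate}
\end{theorem}

For (1) see \cite[Theorem~2.15 and Lemma~2.16]{CDG2}, where the original sources are given. Statement (2) combines Theorem~5.1 and Corollary~4.14 of~\cite{CDG2}; its hypothesis is unchanged by the passage to $\UH$ with $\tau=\infty$. For (3) see \cite[Theorem~4.11 and Remark~4.12]{CDG2}. For (4) see \cite[Section~3]{AB} and \cite[Remark~4.18]{CDG2}, and for (5) see \cite[Proposition~7.1]{CDG2}.

\section{The Tits alternative at a common fixed point}\label{S_Tits}

\subsection{Statement of main results}
Call a semigroup $S\subset\Hol(\D)$ \emph{monomial} if it fixes a point of $\D$ and, in one local coordinate centered at that point, all its elements have the form $z\mapsto\omega z^k$, with $k\in\N$ and $\omega$ a root of unity. A finitely generated monomial semigroup has polynomial growth, because degrees multiply and the coefficients lie in a finite group.

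\begin{theorem}\label{TH_Tits}
Let $S\subset\Hol(\D)$ be a semigroup with a common regular fixed point $\tau\in\overline\D$. Then $S$ contains no free pair if and only if it is abelian or monomial. If $\tau\in\partial\D$, then $S$ is abelian or contains a free pair.
\end{theorem}

\begin{corollary}\label{CR_SL}
Two non-elliptic self-maps with the same Denjoy--Wolff point either commute or generate a semigroup containing a free pair. If $\varphi$ is parabolic and $\Delta\subset\Zn(\varphi)$, then $\Delta\cup\{\varphi\}$ admits simultaneous linearization if and only if the semigroup generated by $\Delta$ contains no free pair.
\end{corollary}

The corollary follows from the theorem and Theorem~\ref{TH_known}(3), since by~\cite{Beh} every element of $\Zn(\varphi)\setminus\{\id\}$ has the same Denjoy--Wolff point as $\varphi$.

\subsection{Auxiliary statements and proofs: the parabolic case}\label{SS_parabolic}
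In this subsection $\varphi_j(z)=z+p_j(z)$, $j=1,2$, are self-maps of $\UH$ of the form~\eqref{EQ_Nev} with $\lambda=1$ and measures $m_j$. Let $S$ be the semigroup and $G\subset\mathcal G$ the group that they generate. If $m_1=m_2=0$, both maps are translations and commute. We therefore assume that $m_1+m_2\ne0$.

With $y:=\Im z$, define
\[
 \delta_j(z):=\frac{\Im p_j(z)}{y}=\int\frac{dm_j(x)}{|x-z|^2},\qquad
 \kappa_j(z):=\int\frac{y^2\,dm_j(x)}{|x-z|^4},
\]
and
\[
 \sigma:=\frac{|p_1|+|p_2|}{y},\qquad \delta:=\delta_1+\delta_2,\qquad \kappa:=\kappa_1+\kappa_2 .
\]
Then $0<\kappa\le\delta\le\sigma$, and $\sigma(z)\to0$ as $z\to\infty$ non-tangentially. These quantities are invariant under real affine changes of coordinate.

For any $F\in\Hol(\UH)$, the functions $\log|F|$ and $\log\Im F$ are $1$-Lipschitz for $\rho$. Apply this to $z-x$, $x\in\R$, and to $p_j$ when it is not a real constant. It follows that \emph{each of $\sigma,\delta_j,\kappa_j$ changes by at most an absolute factor between points at distance at most $1$}. We use this without further mention. Below, $C$ and $c$ denote positive constants depending only on the fixed words under consideration.

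\begin{lemma}\label{LM_letters}
For $j=1,2$ the following statements hold.
\begin{enumerate}
\item We have $|p_j'|\le\delta_j$, and the hyperbolic derivative of $\varphi_j$ satisfies
\[
 \Big(\frac{y\,|\varphi_j'(z)|}{\Im\varphi_j(z)}\Big)^2\le 1-\frac{4\kappa_j(z)}{(1+\delta_j(z))^2}.
\]
\item For $z_0\in\UH$ with $y_0:=\Im z_0$, the affine map
\[
 A_j(z):=z+p_j(z_0)+\delta_j(z_0)(z-z_0)
\]
has real coefficients, and $|\varphi_j(z)-A_j(z)|\le Cy_0\sqrt{\delta(z_0)\kappa(z_0)}$ for $|z-z_0|<y_0/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $p_j'(z)=\int(x-z)^{-2}dm_j$ we get $|p_j'|\le\delta_j$ and $\Re p_j'=\delta_j-2\kappa_j$. Hence $|1+p_j'|^2\le(1+\delta_j)^2-4\kappa_j$. Since $\Im\varphi_j=(1+\delta_j)y$, this gives~(1).

The number $p_j(z_0)-\delta_j(z_0)z_0$ is real, and
\[
 \varphi_j(z)-A_j(z)=(z-z_0)(z-\overline{z_0})\int\frac{dm_j(x)}{(x-z)|x-z_0|^2}.
\]
The modulus of the right-hand side is at most $Cy_0^2\int|x-z_0|^{-3}dm_j$. Now (2) follows from the Cauchy--Schwarz inequality.
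\end{proof}

Let $\mathbf F$ be the free group on two letters, which stand for $\varphi_1$ and $\varphi_2$. If $\sigma(z_0)$ is small, then in the disc $|z-z_0|<y_0/2$ we have $|\varphi_j-\id|\le C\sigma(z_0)y_0$ and $|\varphi_j'-1|\le C\sigma(z_0)$. Thus $\varphi_j$ is univalent there and has a unique inverse branch close to the identity near $z_0$. Using these branches, each $w\in\mathbf F$ defines a holomorphic map $\widehat w$ on the open set $\{\sigma<\eps_0\}$, for some $\eps_0=\eps_0(w)>0$. Its germ is the image of $w$ in $G$.

\begin{lemma}\label{LM_words}
Let $w\in\mathbf F$, and let $\sigma(z)$ be small enough in terms of $w$.
\begin{enumerate}
\item If $n_1,n_2$ are the exponent sums of the two letters in $w$, then
\[
 |\widehat w(z)-z-n_1p_1(z)-n_2p_2(z)|\le C\sigma(z)\delta(z)\,y.
\]
\item If $w\in\mathbf F^{(4)}$, then $\rho(z,\widehat w(z))\le C\delta(z)^2\kappa(z)^2$.
\end{enumerate}
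\end{lemma}

\begin{proof}
Each letter moves the current point by $\pm p_j(\zeta)$ for some $\zeta$ with $|\zeta-z|\le C\sigma y$. Since $|p_j'|\le C\delta(z)$ at such points, (1) follows.

For (2), normalize so that $z=i$, and put $e:=\sqrt{\delta(i)\kappa(i)}\le\sigma(i)$. Take the maps $A_j$ of Lemma~\ref{LM_letters} with $z_0=i$. In the disc of radius $1/3$ about $i$, the maps $\varphi_j^{\pm1}$ and $A_j^{\pm1}$ are within $C\sigma(i)$ of the identity, are $2$-Lipschitz, and satisfy $|\varphi_j^{\pm1}-A_j^{\pm1}|\le Ce$. Hence, for a fixed word $v$, the map $\widehat v$ is within $Ce$ of the same word in $A_1,A_2$, in the disc of radius $1/4$. The affine group is metabelian. Therefore $|\widehat v-\id|\le Ce$ in this disc whenever $v\in\mathbf F^{(2)}$.

Suppose that two holomorphic maps $u,v$ are within a small distance $t$ of the identity in a disc. By Cauchy's estimates,
\[
 uv-vu=\big[(u-\id)\circ v-(u-\id)\big]-\big[(v-\id)\circ u-(v-\id)\big]=O(t^2)
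\]
in a smaller concentric disc. So their commutator is within $O(t^2)$ of the identity there. Applying this twice, we obtain the bound $Ce^2$ for elements of $\mathbf F^{(3)}$, and then $Ce^4$ for elements of $\mathbf F^{(4)}$.
\end{proof}

Call $f\in S$ \emph{full} if it is represented by a word containing both $\varphi_1$ and $\varphi_2$. Such a map satisfies $\Im f(z)>\Im z$ everywhere, and it is parabolic.

\begin{lemma}\label{LM_step}
Let $f\in S$ be full and put $s(z):=\rho(z,f(z))$. Then
\begin{equation}\label{EQ_logLip}
 s(z')\le e^{2\rho(z,z')}s(z)\qquad\text{for all }z,z'\in\UH.
\end{equation}
If $\sigma(z)$ is small enough, then
\begin{gather}
 \Im f(z)\ge(1+c\delta(z))\,y,\qquad c\delta(z)\le s(z)\le C\sigma(z),\label{EQ_rise}\\
 s(f(z))\le(1-c\kappa(z))\,s(z).\label{EQ_loss}
\end{gather}
\end{lemma}

\begin{proof}
We have $2\sinh(s/2)=|f-\id|/\sqrt{y\,\Im f}$ and $f-\id\in\Hol(\UH)$. Hence $\log\sinh(s/2)$ is $2$-Lipschitz. This implies~\eqref{EQ_logLip}, because $\sinh(Kt)\ge K\sinh t$ for $K\ge1$, $t\ge0$.

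If $\sigma(z)$ is small, then the letters of $f$ are evaluated at points within distance $C\sigma(z)$ of $z$. The letter $\varphi_j$ multiplies the imaginary part by $1+\delta_j$, and both letters occur. This gives~\eqref{EQ_rise}. For the same reason, Lemma~\ref{LM_letters}(1) shows that the hyperbolic derivative of $f$ is at most $1-c\kappa(z)$ along the geodesic segment from $z$ to $f(z)$. This gives~\eqref{EQ_loss}.
\end{proof}

\begin{proposition}\label{PR_solvable}
If $S$ contains no free pair, then $G^{(4)}$ is trivial.
\end{proposition}

\begin{proof}
Let $w\in\mathbf F^{(4)}$ and $g:=\widehat w$. By Lemma~\ref{LM_relation}(2), the germ of $g$ is $u^{-1}v$ with $u,v\in S$. Put $f:=\varphi_1\varphi_2u$ and $\widetilde f:=\varphi_1\varphi_2v$. Then $f$ is full, $\widetilde f\in S$, and $\widetilde f=fg$ as germs.

Fix $\eps_0<1$ such that Lemmas~\ref{LM_words} and~\ref{LM_step} apply to $w$ and $f$ where $\sigma<\eps_0$. Let $\mathcal U$ be the component of $\{\sigma<\eps_0\}$ containing $iy$ for large $y$. By the Identity Principle, $\widetilde f=f\circ g$ in $\mathcal U$. Moreover,
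\begin{equation}\label{EQ_gsmall}
 \rho(z,g(z))\le C\delta(z)^2\kappa(z),\qquad z\in\mathcal U .
\end{equation}

\smallskip\noindent\textsc{Step 1: a common invariant set.} For small $\eta,\eps>0$, let
\[
 \mathcal V:=\{z\in\mathcal U:\ \sigma(z)<\eps,\ s(z)<\eta\eps\}.
\]
The constants below do not depend on $\eta$ and $\eps$. For small $\eps$, the hyperbolic disc of radius $1$ about any point of $\mathcal V$ lies in $\mathcal U\cap V_f$. Also, $iy$ and $g(iy)$ belong to $\mathcal V$ for large $y$.

Take $z\in\mathcal V$, let $z'$ be either $z$ or $g(z)$, and put $z'':=f(z')$. Thus $z''$ is $f(z)$ or $\widetilde f(z)$. Write $\delta,\kappa$ for the values at $z$. By~\eqref{EQ_gsmall}, $\rho(z,z')\le C\eps^2\kappa\le C\eps^2\delta$. For small $\eps$, \eqref{EQ_logLip} and~\eqref{EQ_loss} give
\begin{equation}\label{EQ_Lyap}
 s(z'')\le(1-c\kappa)\,e^{C\eps^2\kappa}s(z)\le(1-c_0\kappa)\,s(z).
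\end{equation}
Similarly, \eqref{EQ_rise} gives $\Im z''\ge(1+c_1\delta)y$. Furthermore,
\[
 \rho(z,z'')\le\rho(z,z')+s(z')\le C(\eps+\eta)\eps.
\]
In particular, $z''\in\mathcal U$. Since $|p_j'|\le C\delta$ between $z$ and $z''$, we obtain
\[
 \sigma(z'')\le\frac{\sigma(z)+C_1(\eps+\eta)\,\eps\,\delta}{1+c_1\delta}.
\]
Fix $\eta$ and $\eps$ so small that also $C_1(\eps+\eta)\le c_1$. Then $\sigma(z'')<\eps$. Hence $\mathcal V$ is invariant under both $f$ and $\widetilde f$.

\smallskip\noindent\textsc{Step 2: the error in the Koenigs coordinate.} Let $h$ be the Koenigs function of $f$. By Theorem~\ref{TH_known}(1), it is univalent in the hyperbolic disc of radius $1$ about each $z\in\mathcal V$. Since $h(f(z))-h(z)=1$, Koebe's distortion theorem, \eqref{EQ_gsmall} and~\eqref{EQ_rise} yield
\[
 |h(g(z))-h(z)|\le C\,\frac{\rho(z,g(z))}{s(z)}\le Cs(z)\kappa(z).
\]
By an \emph{orbit} of $\zeta_0\in\mathcal V$ we now mean any sequence with $\zeta_{j+1}\in\{f(\zeta_j),\widetilde f(\zeta_j)\}$. Let $\Theta(\zeta_0)$ be the supremum of $\sum_{j\ge0}s(\zeta_j)\kappa(\zeta_j)$ over all its orbits. Then every word $W$ of length $n$ in $f,\widetilde f$ satisfies
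\begin{equation}\label{EQ_error}
 |h(W(\zeta))-h(\zeta)-n|\le C\,\Theta(\zeta),\qquad\zeta\in\mathcal V.
\end{equation}

We claim that $\Theta(f^N(z))\to0$ for each $z\in\mathcal V$. By~\eqref{EQ_Lyap} we have $\Theta\le s/c_0$, which proves the claim if $s(f^N(z))\to0$. Otherwise, \eqref{EQ_Lyap} shows that $\sum_n\kappa(f^n(z))<\infty$. For any orbit $(\zeta_j)$ of $f^N(z)$, the Schwarz--Pick Lemma and~\eqref{EQ_gsmall} give
\[
 \rho\big(\zeta_{j+1},f^{N+j+1}(z)\big)\le\rho\big(\zeta_j,f^{N+j}(z)\big)+C\kappa(\zeta_j).
\]
If $N$ is large, it follows by induction on $j$ that $\rho(\zeta_j,f^{N+j}(z))\le1$ and $\kappa(\zeta_j)\le C\kappa(f^{N+j}(z))$ for all $j$. Hence $\Theta(f^N(z))\le C\sum_{n\ge N}\kappa(f^n(z))$, and the claim follows.

\smallskip\noindent\textsc{Step 3: conclusion.} Apply Lemma~\ref{LM_relation}(1) to $f^N$ and $f^{N-1}\widetilde f$. We get words $U_N,V_N$ in $f,\widetilde f$, of equal length, such that $U_Nf^N=V_Nf^Ng$ in $\mathcal U$. Let $z=iy$ with $y$ large. By~\eqref{EQ_error},
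\[
 |h(g(z))-h(z)|\le C\,\Theta\big(f^N(z)\big)+C\,\Theta\big(f^N(g(z))\big).
\]
The right-hand side tends to $0$ as $N\to\infty$. Since $z,g(z)\in V_f$, we conclude that $g(z)=z$. Thus the germ of $g$ is the identity.
\end{proof}

\begin{proposition}\label{PR_parabolic}
If $S$ contains no free pair, then $\varphi_1$ and $\varphi_2$ commute.
\end{proposition}

\begin{proof}
Suppose not. By Proposition~\ref{PR_solvable}, the derived series of $G$ has a last non-trivial term $A$, and $A\subset G^{(1)}$. This subgroup is normal, abelian and torsion-free. Take $g\in A\setminus\{\id\}$ and, as above, a full $f\in S$ with $fg\in S$. Write $A$ additively, and let $t$ be the automorphism $x\mapsto f^{-1}xf$ of $A$.

For $\epsilon_j\in\{0,1\}$, the product $(f^Ng^{\epsilon_{n-1}})\cdots(f^Ng^{\epsilon_0})$ equals $f^{nN}$ times the element $\sum_j\epsilon_jt^{jN}g$ of $A$. Apply Lemma~\ref{LM_relation}(1) to $f^N$ and $f^Ng$. For each $N$ we obtain a polynomial $R_N$, with coefficients in $\{0,\pm1\}$ and $R_N(0)\neq0$, such that $R_N(t^N)g=0$.

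Let $M\in\Q[t]$ generate the annihilator of $g$ in $A\otimes\Q$, and let $\theta$ be a root of $M$. Then $R_N(\theta^N)=0$ for all $N$. Hence $\theta$ is an algebraic integer and $1/2<|\theta|^N<2$ for all $N$, so $|\theta|=1$. This applies to all conjugates of $\theta$. By Kronecker's theorem, $\theta$ is a root of unity. Consequently $(t^q-1)^rg=0$ for some $q,r\in\N$.

Define elements of $S$ by
\[
 a_0:=f^q,\quad b_0:=f^qg,\qquad a_{k+1}:=a_kb_k,\quad b_{k+1}:=b_ka_k .
\]
Then $g_k:=a_k^{-1}b_k$ belongs to $A$, and $g_{k+1}=(t^{2^kq}-1)g_k$. Thus $g_r=0$. Let $k$ be the last index with $g_k\ne0$. Then $a_k$ and $b_k$ are distinct and commute.

On the other hand, $a_k$ is full and $g_k\in G^{(1)}$. By Lemma~\ref{LM_words}(1), $|b_k(z)-a_k(z)|\le C\sigma\delta y$ as $z\to\infty$ non-tangentially. By~\eqref{EQ_rise}, $|a_k(z)-z|\ge c\delta y$. Hence $(b_k(z)-z)/(a_k(z)-z)\to1$, and Theorem~\ref{TH_known}(2) gives $a_k=b_k$. This is a contradiction.
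\end{proof}

\subsection{The remaining cases}

\begin{proposition}\label{PR_hyperbolic}
Let $\varphi_1,\varphi_2$ be maps of the form~\eqref{EQ_Nev} with $\lambda(\varphi_1)\ne1$. If they generate a semigroup without free pairs, then they commute.
\end{proposition}

\begin{proof}
Consider the finite measure $d\mu:=(1+x^2)^{-1}d(m_1+m_2)$, and put
\[
 \omega(r):=\frac1r+\int\frac{|x|\,r}{x^2+r^2}\,d\mu(x).
\]
The integrand in~\eqref{EQ_Nev}, divided by $z$, equals
\[
 \frac1{1+x^2}\Big(\frac1{z(x-z)}+\frac{x}{x-z}\Big).
\]
Taking imaginary parts, we see that $F=\varphi_j$ satisfies
\begin{equation}\label{EQ_arg}
 |\arg(F(z)/z)|\le C\omega(|z|)
\end{equation}
in each sector, for large $|z|$. Since $\omega(r')\le K\omega(r)$ whenever $1/K\le r'/r\le K$, this estimate passes to products and inverses in $\mathcal G$. Note also that if $r_{k+1}\ge qr_k$ with $q>1$, then
\begin{equation}\label{EQ_sum}
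 \sum_{k\ge0}\omega(r_k)\le C_q\Big(\frac1{r_0}+\int\min\Big\{1,\frac{|x|}{r_0}\Big\}\,d\mu\Big),
\end{equation}
and the right-hand side tends to $0$ as $r_0\to\infty$.

Let $(f,g):=(\varphi_1,\varphi_2)$ if $\lambda(\varphi_1)>1$, and $(f,g):=(\varphi_1^{-1},\varphi_2^{-1})$ otherwise. These germs generate a semigroup without free pairs, and $\lambda(f)>1$. Choose $k$ such that $\widetilde f:=f^kg$ satisfies $\lambda(\widetilde f)>1$.

By~\eqref{EQ_arg} and~\eqref{EQ_sum}, for large $R$ every word $W$ in $f,\widetilde f$ is defined on $\Gamma:=\Gamma(\pi/3,R)$ and maps it into $\Gamma(\pi/4,R)$. Moreover, along any orbit starting in $\Gamma$, the modulus grows geometrically, and the total change of the argument after modulus $r$ is reached tends to $0$ as $r\to\infty$, uniformly over the orbits. In particular, $\vartheta:=\lim_n\arg f^n$ is harmonic in $\Gamma$, and $\vartheta(z)-\arg z\to0$ as $z\to\infty$.

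Fix a smaller sector $\Gamma'\subset\Gamma$ with $f(\Gamma')\cup g(\Gamma')\subset\Gamma$. For $N\ge k$, Lemma~\ref{LM_relation}(1) gives words $U_N,V_N$ in $f,\widetilde f$ with $U_Nf^N=V_Nf^Ng$. By the Identity Principle, this holds throughout $\Gamma'$. Taking arguments and letting $N\to\infty$, we obtain $\vartheta\circ g=\vartheta$ in $\Gamma'$. Clearly, $\vartheta\circ f=\vartheta$ as well.

Write $\vartheta=\Im L$ with $L$ holomorphic in $\Gamma$. Then $L\circ f-L$ and $L\circ g-L$ are constant, so $L(fg(iy))=L(gf(iy))$ for large $y$. Both $fg(iy)$ and $gf(iy)$ are equal to $i\lambda(fg)y+o(y)$. Since $zL'(z)\to1$ in smaller sectors, $L$ is univalent in a disc containing these two points. Hence $fg=gf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_Tits}]
Abelian and monomial semigroups contain no free pair. Conversely, suppose that $S$ contains none. If $\tau\in\partial\D$, then any two elements commute by Propositions~\ref{PR_parabolic} and~\ref{PR_hyperbolic}. So let $\tau=0$.

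\smallskip\noindent\textsc{Case 1:} \emph{no element of $S$ has a critical point at $0$.} Let $f,g\in S$. Rotations commute, so we may assume that $\lambda:=f'(0)$ satisfies $|\lambda|<1$. Let $h:=\lim\lambda^{-N}f^N$, so that $h\circ f=\lambda h$ and $h'(0)=1$. All words $W$ in $f,g$ are univalent in one small disc about $0$. By Koebe's theorem, $W(z)/W'(0)=z+O(z^2)$ uniformly in $W$. Divide the relations $U_Nf^N=V_Nf^Ng$ of Lemma~\ref{LM_relation} by their derivatives at $0$, and let $N\to\infty$. We get $h\circ g=g'(0)h$. Hence $f$ and $g$ commute.

\smallskip\noindent\textsc{Case 2:} \emph{some $f\in S$ has local degree $k\ge2$ at $0$.} We work in a B\"ottcher coordinate, in which $f(z)=z^k$. Let $g\in S$ have local degree $l$. Both $F=f$ and $F=fg$ have local degree $\deg F\ge2$ and satisfy $\log|F(z)|=\deg F\cdot\log|z|+O(1)$ near $0$. Summing a geometric series, we get
\[
 \frac{\log|W(z)|}{\deg W}=\log|z|+O(1)
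\]
near $0$, uniformly over all words $W$ in $f$ and $fg$. The relations $U_Nf^N=V_Nf^Ng$ now give $\log|z|=l^{-1}\log|g(z)|+O(k^{-N})$. Hence $g(z)=\omega z^l$ with $|\omega|=1$.

Finally, $fg(z)=\omega^kz^{kl}$ and $gf(z)=\omega z^{kl}$. A word of length $n$ in these two maps has coefficient $\omega^e$, where $e=\sum_{j<n}e_j(kl)^j$ with $e_j\in\{1,k\}$. Distinct words of equal length give distinct integers $e$. By Lemma~\ref{LM_relation}(1), $\omega$ is a root of unity.
\end{proof}

\section{Semigroups of subexponential growth}\label{S_growth}

\subsection{Statements of results}

\begin{theorem}\label{TH_growth}
For a finitely generated cancellative semigroup $S\subset\Hol(\D)$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $S$ has subexponential growth;
\item[(b)] $S$ has polynomial growth;
\item[(c)] $S$ is abelian, or monomial, or consists of automorphisms preserving one hyperbolic geodesic.
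\end{enumerate}
\end{theorem}

\begin{corollary}\label{CR_growth}
Finitely many non-elliptic self-maps of $\D$ commute pairwise if and only if they generate a cancellative semigroup of subexponential growth. In that case they admit simultaneous linearization.
\end{corollary}

The link with Section~\ref{S_Tits} is the following fixed point theorem.

\begin{theorem}\label{TH_fixed}
A finitely generated cancellative semigroup $S\subset\Hol(\D)$ of subexponential growth has a common regular fixed point in $\overline\D$, or consists of automorphisms preserving one hyperbolic geodesic.
\end{theorem}

\subsection{Proofs}
The first step below is the entropy argument of Avez~\cite{Av} and Kaimanovich and Vershik~\cite{KV}. The averaging of differences of distances follows Karlsson and Ledrappier~\cite{KL}. An extra argument is needed because our maps are not isometries and need not extend to $\partial\D$.

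\begin{proof}[Proof of Theorem~\ref{TH_fixed}]
Let $t_1,\dots,t_m$ generate $S$. Let $\mu_n$ be the law of a product of $n$ generators chosen uniformly and independently, so that $\mu_{n+1}=\frac1m\sum_jt_j\mu_n$.

\smallskip\noindent\textsc{Step 1: almost invariant measures.} Let $H$ denote Shannon entropy, and let $D(\cdot\,\|\,\cdot)$ denote relative entropy. Cancellativity gives $H(t_j\mu_n)=H(\mu_n)$. By Pinsker's inequality,
\[
 H(\mu_{n+1})-H(\mu_n)=\frac1m\sum_jD(t_j\mu_n\,\|\,\mu_{n+1})\ge\frac1{2m}\sum_j\|t_j\mu_n-\mu_{n+1}\|_1^2 .
\]
Since $H(\mu_n)\le\log\gamma(n)=o(n)$, the averages $\pi_N:=\frac1N\sum_{n=1}^N\mu_n$ satisfy $\|t_j\pi_N-\pi_N\|_1\to0$. Let $\nu_N$ be the image of $\pi_N$ under $u\mapsto u(0)$. Then $(t_j)_*\nu_N-\nu_N\to0$ in total variation.

\smallskip\noindent\textsc{Step 2: passage to the boundary.} Put $r_j(z):=\rho(0,z)-\rho(0,t_j(z))$. By the Schwarz--Pick Lemma, $r_j\ge-K$, where $K:=\max_j\rho(0,t_j(0))$. With $E_n:=\int\rho(0,u(0))\,d\mu_n(u)\ge0$, we have
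\begin{equation}\label{EQ_drift}
 \frac1m\sum_j\int r_j\,d\nu_N=\frac{E_1-E_{N+1}}{N}\le\frac{E_1}{N}.
\end{equation}
Pass to a subsequence along which, for each $j$, the law of $(z,t_j(z),r_j(z))$ under $\nu_N$ converges weakly to a probability measure $P_j$ on $\overline\D\times\overline\D\times[-K,+\infty]$. By Step~1, the first two marginals of every $P_j$ are one and the same measure $\nu$. By~\eqref{EQ_drift} and lower semicontinuity, the means $\beta_j$ of the third coordinate satisfy
\begin{equation}\label{EQ_beta}
 \beta_1+\dots+\beta_m\le0 .
\end{equation}
In particular, $r<\infty$ for $P_j$-almost every $(\zeta,\zeta',r)$.

Consider such a point in the support of $P_j$. If $\zeta\in\D$, then $\zeta'=t_j(\zeta)$. If $\zeta\in\partial\D$, then Julia's Lemma applies. It shows that $t_j$ has angular limit $\zeta'\in\partial\D$ and finite angular derivative at $\zeta$, and that~\eqref{EQ_Julia} holds. Thus each $t_j$, extended by angular limits, preserves both $\nu|_\D$ and $\nu|_{\partial\D}$.

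\smallskip\noindent\textsc{Step 3: the case $\nu(\D)>0$.} If some $t_j$ is not an automorphism, then its iterates converge to a point. The invariant measure $\nu|_\D$ is concentrated at that point, which is therefore fixed by all of $S$. If all the $t_j$ are automorphisms, they lie in the stabilizer of a finite non-zero measure on $\D$. This group is compact, so it fixes a point of $\D$.

\smallskip\noindent\textsc{Step 4: the case $\nu(\D)=0$.} Each $t_j$ maps an atom of $\nu$ to an atom of at least the same mass. If there is exactly one atom of mass at least $1/2$, it is a common regular fixed point.

Otherwise, consider $B(x):=\int b_\zeta(x)\,d\nu(\zeta)$. If all atoms have mass less than $1/2$, then $B$ attains its minimum at exactly one point, the conformal barycenter of $\nu$; see~\cite{DE}. If $\nu$ consists of two atoms of mass $1/2$, then $B$ attains its minimum exactly on the geodesic joining them. Integrating~\eqref{EQ_Julia} with respect to $P_j$, we get
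\[
 B(t_j(x))\le B(x)+\beta_j .
\]
At a minimum point of $B$ this shows that $\beta_j\ge0$. By~\eqref{EQ_beta}, all the $\beta_j$ vanish. Hence each $t_j$ maps the set of minimum points into itself, and equality holds in~\eqref{EQ_Julia} at these points. So $S$ consists of automorphisms which fix the barycenter or preserve the geodesic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_growth} and Corollary~\ref{CR_growth}]
The stabilizer of a geodesic has an abelian subgroup of index two. Hence (c) implies (b), which implies (a). If (a) holds, then $S$ contains no free pair, and (c) follows from Theorems~\ref{TH_fixed} and~\ref{TH_Tits}.

A semigroup with a non-elliptic element is not monomial, and non-elliptic automorphisms preserving a common geodesic commute. This gives the equivalence in the corollary. Commuting non-elliptic maps are all hyperbolic or all parabolic~\cite{Co2}. They admit simultaneous linearization by~\cite{Co2} in the first case, and by Theorem~\ref{TH_known}(3) in the second.
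\end{proof}

\section{Countable centralizers in the case of positive hyperbolic step}\label{S_centralizers}

\subsection{Statements of results}
Let $\varphi$ be parabolic with $\Omega_\varphi=\UH$, and put
\[
 \Sigma_\varphi:=\{g_\psi:\psi\in\Zn(\varphi)\}\subset\mathcal P.
\]
By Theorem~\ref{TH_known}(1), $\psi=(h|_{V_\varphi})^{-1}\circ g_\psi\circ h$ in $V_\varphi$. Hence $\psi\mapsto g_\psi$ is an isomorphism of $\Zn(\varphi)$ onto $\Sigma_\varphi$. We give $\mathcal P$ the topology of locally uniform convergence.

\begin{theorem}\label{TH_centralizers}
A countable semigroup $\Sigma\subset\mathcal P$ equals $\Sigma_\varphi$ for some parabolic $\varphi$ with $\Omega_\varphi=\UH$ if and only if the following two conditions hold:
\begin{enumerate}
\item[(i)] $\Sigma$ is closed in $\mathcal P$ and contains $\id$ and $T$;
\item[(ii)] there is no $g\in\mathcal P$ such that $T^{-k}g\in\Sigma$ for all $k\in\N$.
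\end{enumerate}
\end{theorem}

\begin{corollary}\label{CR_free}
If $g_1,\dots,g_r\in\mathcal P$ are not real translations, then the monoid generated by $T,g_1,\dots,g_r$ equals $\Sigma_\varphi$ for some $\varphi$. For every $r\in\N$ there is a parabolic self-map whose centralizer is isomorphic to the direct product of $\N_0$ and the free monoid of rank~$r$.
\end{corollary}

\subsection{Proofs}
We use three properties of $\mathcal P$. First, $\Im g(w)\ge\Im w$ for $g\in\mathcal P$. Second, $g$ maps every half-plane $\{\Im w>A\}$ onto a set containing another such half-plane. These follow from Theorem~\ref{TH_known}(5) and Rouch\'e's Theorem. Third, by Montel's Theorem, $\{g\in\mathcal P:g(K)\cap K'\ne\emptyset\}$ is compact for any compact sets $K,K'\subset\UH$.

\begin{lemma}\label{LM_Cantor}
There is a compact set $X\subset\R$ of zero length, containing pairwise disjoint uncountable compact sets $X_1,X_2,\dots$, with the following property. Every bi-Lipschitz map from a subset $Y\subset X$ into $X$ fixes all non-isolated points of $Y$.
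\end{lemma}

\begin{proof}
Make $\N$ into a binary tree in which $j$ has children $2j$ and $2j+1$. Put $\ell_j:=4^{-j^2}$. To each infinite path from the root assign the sum of $\ell_j$ over its vertices, and let $X$ be the set of these sums. Two paths that separate after the vertex $j$ give distinct points, at distance $\ell_{2j}(1+o(1))$ as $j\to\infty$. So $X$ is a Cantor set of zero length. Let $X_n$ correspond to the paths through $2^n+1$.

Since $\ell_{j+1}/\ell_j\to0$, a bi-Lipschitz map sends two sufficiently close points that separate after $j$ to two points that separate after the same vertex $j$. Hence the paths of a non-isolated point and of its image have infinitely many vertices in common, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_centralizers}]
\textsc{Necessity.} Let $\Sigma=\Sigma_\varphi$ and $V:=V_\varphi$. If $\Im w>2$, then $\tanh(\rho(w,w+1)/2)<1/3$. By~\eqref{EQ_model} and Theorem~\ref{TH_known}(4), it follows that $w+k\in h(V)$ for all large $k\in\N$.

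Suppose that $g_{\psi_n}\to g\in\mathcal P$. Choose $z\in V$ with $g(h(z))\in h(V)$. Then $\psi_n(z)$ converges to a point of $\D$. So a subsequence of $(\psi_n)$ converges to some $\psi\in\Zn(\varphi)$, and $g_\psi=g$. This proves~(i).

Suppose that (ii) fails for $g$. All elements of $\Sigma$ map $h(V)$ into itself. Hence for $\Im w>2$ and large $k$ we have $g(w)=(T^{-k}g)(w+k)\in h(V)$. Thus $h(V)$ contains a half-plane $\{\Im w>A\}$. For every $c$ with $\Im c>A$, the map $(h|_V)^{-1}\circ(h+c)$ then belongs to $\Zn(\varphi)$. This contradicts countability.

\smallskip\noindent\textsc{Sufficiency.} Assume (i) and (ii). Put
\[
 K_n:=\{\Re w\ge-n,\ 1/n\le\Im w\le n\},\qquad \Sigma^{-1}(K):=\bigcup_{u\in\Sigma}u^{-1}(K).
\]
We claim that $\Sigma^{-1}(K)\cap K_n$ is compact whenever $K\subset\UH$ is compact. Suppose that $w_j\in K_n$, $u_j\in\Sigma$ and $u_j(w_j)\in K$. Write $w_j=w_j'+k_j$, with $k_j\in\N_0$ and $w_j'$ in a compact subset of $\UH$. Along a subsequence, $u_jT^{k_j}$ converges to some $g\in\Sigma$. If $k_j\to\infty$, then $T^{-k}g=\lim u_jT^{k_j-k}\in\Sigma$ for all $k$, contrary to~(ii). So $(k_j)$ is bounded along that subsequence, and the claim follows from~(i).

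By the claim, we can choose $l_n\in\N$ so large that $C_n:=X_n+in-l_n$ satisfies $\Sigma^{-1}(C_n)\cap K_n=\emptyset$. Put $E:=\bigcup_n\Sigma^{-1}(C_n)$. Each set $E\cap K_n$ is compact, so $E$ is closed in $\UH$. Since $\Sigma$ is countable, $E$ has zero length. Thus $\Omega:=\UH\setminus E$ is a domain. It is mapped into itself by every $u\in\Sigma$. It also contains a simply connected $T$-invariant domain $B=\{w\in\UH:\Re w>\chi(\Im w)\}$, with $\chi$ continuous.

Let $h:\D\to\Omega$ be a universal covering with $\Re h(0)=0$, and let $\widetilde B$ be a component of $h^{-1}(B)$. Let $\varphi$ be the lift of $T$ that maps $\widetilde B$ into itself. Any $z\in\D$ can be joined to $\widetilde B$ by a path. The projection of this path, translated by a large $k\in\N$, lies in $B$. Hence $\varphi^k(z)\in\widetilde B$. Since $h$ is univalent in $\widetilde B$ and satisfies~\eqref{EQ_model}, the map $\varphi$ is parabolic, $\Omega_\varphi=\UH$, and $h$ is its Koenigs function.

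Given $u\in\Sigma$, choose $k$ such that the segment $J:=[i+k,i+k+1]$ and its image $u(J)$ lie in $B$. Let $\psi$ be the lift of $u$ that maps $\widetilde B\cap h^{-1}(J)$ into $\widetilde B$. The lifts $\psi\varphi$ and $\varphi\psi$ of $uT$ agree at the point of $\widetilde B$ over $i+k$, so they coincide. Thus $\Sigma\subset\Sigma_\varphi$.

Conversely, let $g\in\Sigma_\varphi$. Then $g(\Omega)\subset\Omega$, so $g^{-1}(C_n)\subset E$ for all $n$. For large $n$ we have $C_n\subset g(\UH)$. Hence $g^{-1}(C_n)\cap u^{-1}(C_m)$ is uncountable for some $u\in\Sigma$ and some $m$. Uncountably many of its points lie in a disc where $g$ and $u$ are both bi-Lipschitz. Up to translations, $u\circ g^{-1}$ is then a bi-Lipschitz map from an uncountable subset of $X_n$ into $X_m$. By Lemma~\ref{LM_Cantor}, $m=n$ and $u=g$ at uncountably many points. Therefore $g=u\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CR_free}]
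By Theorem~\ref{TH_known}(5), there is $c>0$ such that $\Im g_j(w)\ge\Im w+c$ whenever $\Im w\ge1$. So only finitely many words $u$ in the $g_j$ have $\Im u(i)$ below a given bound. Every element of the monoid has the form $T^ku$ with $k\ge0$, and (i) and (ii) follow.

The maps $w+i$ and $w+2i+e^{2\pi iw}$ belong to $\mathcal P$ and do not commute. By Theorem~\ref{TH_Tits}, the semigroup they generate contains a free pair $a,b$. The maps $g_j:=ab^j$, $1\le j\le r$, generate a free monoid. If $T^ku=v$ for words $u,v$ in the $g_j$, then $u$ and $v$ commute, so they are powers of a single word. Since non-empty words strictly increase the imaginary part, $u=v$ and $k=0$. Hence the product with the powers of $T$ is direct.
\end{proof}

\section{Appendix: Two examples}

We show that neither the common fixed point in Theorem~\ref{TH_Tits} nor cancellativity in Theorem~\ref{TH_growth} can be omitted. The use of sets of words to build unusual semigroups goes back to Morse and Hedlund~\cite{MH}. Our task is to realize such semigroups by holomorphic maps.

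A non-empty set $L$ of finite words in the letters $a,b$ is \emph{factorial} if it contains every block of consecutive letters of each of its words, including the empty word $\varnothing$. Let $L(n)$ be the number of words of length at most $n$ in $L$. Call $\varnothing$ and the words $wb$, $w\in L$, \emph{vertices}. For any word $u$, let $|u|$ be its length, and let $\red(u)$ be the longest initial segment of $u$ that is a vertex.

\begin{theorem}\label{TH_language}
Let $L$ be factorial. There are $\varphi_a,\varphi_b\in\Hol(\D)$ and a holomorphic $h:\D\to\C$ such that $h\circ\varphi_a=h\circ\varphi_b=h+1$ and the compositions $\varphi_u$ along words $u$ satisfy
\begin{equation}\label{EQ_wordproblem}
 \varphi_u=\varphi_{u'}\iff |u|=|u'|\ \text{ and }\ \red(u)=\red(u').
\end{equation}
The semigroup they generate has growth function $\gamma(n)=n+\sum_{k=0}^{n-1}L(k)$. If $bbb\notin L$, then both maps are parabolic.
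\end{theorem}

\begin{proof}
\textsc{Step 1: the surface.} Each vertex $v\ne\varnothing$ can be written uniquely as $v=v_0a^jb$, where $v_0$ is a vertex and $j\ge0$. We call $v_0$ the parent of $v$. This makes the vertices into a tree.

For each vertex take a sheet $\Pi_v:=\{\Re z>\max(|v|,1)-\frac12\}$. For $v\neq\varnothing$, cut the sheets of $v$ and of its parent along the ray $\{|v|-it:t\ge0\}$, and glue them crosswise, so that the tip becomes a simple branch point. We call $|v|$ the \emph{position} of this slit. The slits on any one sheet have distinct integer positions. We obtain a Riemann surface $\mathcal X$ with a holomorphic projection $h:\mathcal X\to\{\Re z>\frac12\}$.

A plane cut along a properly embedded ray is topologically a closed half-plane. Two such half-planes glued along their boundaries form a plane. So, by induction, the sheets of any finite subtree containing $\varnothing$ glue to a plane. Removing from it the slits that lead to other vertices leaves a simply connected open subset of $\mathcal X$, and these subsets exhaust $\mathcal X$. Thus $\mathcal X$ is simply connected. Since $h$ takes values in a half-plane, we may identify $\mathcal X$ with $\D$.

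\smallskip\noindent\textsc{Step 2: the maps.} For $s\in\{a,b\}$, let $\varphi_s$ send the point $z$ of the sheet $v$ to the point $z+1$ of the sheet $v':=\red(sv)$. Note that $\Pi_v+1\subset\Pi_{v'}$. We first check that every slit of $v'$ which meets $\Pi_v+1$ is the translate of a slit of $v$.

If $v=\varnothing$, or if $sv$ is a vertex, such a slit leads to a child $sva^kb$ of $v'$ or, when $v\ne\varnothing$, to the parent of $sv$. Since $L$ is factorial, $va^kb$ is then a child of $v$, so the assertion holds. In the remaining case, $sv$ begins with $v'a^jb$ for some $j$, and $v'a^j\notin L$ by the maximality of $v'$. So all children $v'a^kb$ of $v'$ have $k<j$. All slits of $v'$ then have position at most $|v|$, and none meets $\Pi_v+1$.

Now consider the slit joining $v$ to its parent $v_0$. If $sv$ is a vertex, its parent is $\red(sv_0)$, and $\varphi_s$ respects the crosswise gluing. Otherwise $\red(sv)=\red(sv_0)$. Both sheets are then mapped to one sheet, which has no slit at position $|v|+1$. In either case $\varphi_s$ extends continuously across the slit. Since $h\circ\varphi_s=h+1$, it is a holomorphic self-map of $\mathcal X$.

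\smallskip\noindent\textsc{Step 3: the semigroup.} Because $L$ is factorial, $\red(s\red(u))=\red(su)$. Hence $\varphi_u$ maps the upper half of the sheet $\varnothing$ into the sheet $\red(u)$ by $z\mapsto z+|u|$. With the Identity Principle, this gives~\eqref{EQ_wordproblem}. The words of length $n$ therefore represent as many maps as there are vertices of length at most $n$, namely $1+L(n-1)$.

The maps $\varphi_a,\varphi_b$ have no fixed points. The first maps the upper half of the sheet $\varnothing$ into itself by a translation. If $bbb\notin L$, the second does the same for the longest vertex of the form $b^k$. So both move some points by arbitrarily small hyperbolic distances. A hyperbolic self-map cannot do this, so both are parabolic.
\end{proof}

\begin{example}[Intermediate growth]
Let $L$ consist of the words $a^{k_0}ba^{k_1}b\cdots ba^{k_r}$, $r\ge0$, with $0\le k_1<k_2<\dots<k_{r-1}$ and arbitrary $k_0,k_r\ge0$. This set is factorial and does not contain $bbb$. Choosing the interior exponents to be any subset of $\{0,\dots,\lfloor\sqrt n/2\rfloor\}$ gives $L(n)\ge e^{c\sqrt n}$ for large $n$. The classical bound for the number of partitions gives $L(n)\le e^{C\sqrt n}$. Hence the two parabolic self-maps of Theorem~\ref{TH_language} generate a semigroup with
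\[
 e^{c\sqrt n}\le\gamma(n)\le e^{C\sqrt n}\qquad\text{for large }n.
\]
\end{example}

\begin{example}[Exponential growth without free pairs]
Let $L$ consist of the cube-free words, that is, those with no block $uuu$, $u\neq\varnothing$. By a theorem of Brandenburg~\cite{Br}, $L(n)$ grows exponentially, and hence so does $\gamma(n)$. For every non-empty word $u$ and every word $v$ we have $\red(u^3v)=\red(u^3)$. By~\eqref{EQ_wordproblem}, any two elements $x,y$ of the semigroup therefore satisfy
\[
 x^4y=x^3yx .
\]
Thus two parabolic self-maps can generate a semigroup of exponential growth that contains no free pair.
\end{example}

\begin{thebibliography}{99}
\bibitem{Ab} M. Abate, \emph{Holomorphic dynamics on hyperbolic Riemann surfaces}, De Gruyter, Berlin, 2023.
\bibitem{AB} L. Arosio and F. Bracci, \emph{Canonical models for holomorphic iteration}, Trans. Amer. Math. Soc. 368 (2016).
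\bibitem{Av} A. Avez, \emph{Th\'eor\`eme de Choquet--Deny pour les groupes \`a croissance non exponentielle}, C. R. Acad. Sci. Paris S\'er. A 279 (1974).
\bibitem{Bea} A. Beaumont, \emph{A uniform Tits alternative for endomorphisms of the projective line}, arXiv:2504.14263.
\bibitem{Beh} D. F. Behan, \emph{Commuting analytic functions without fixed points}, Proc. Amer. Math. Soc. 37 (1973).
\bibitem{BHPT} J. P. Bell, K. Huang, W. Peng and T. J. Tucker, \emph{A Tits alternative for endomorphisms of the projective line}, J. Eur. Math. Soc. 26 (2024), 4903--4922.
\bibitem{Br} F.-J. Brandenburg, \emph{Uniformly growing $k$-th power-free homomorphisms}, Theoret. Comput. Sci. 23 (1983).
\bibitem{CDG1} M. D. Contreras, S. D\'{\i}az-Madrigal and P. Gumenyuk, \emph{Simultaneous linearization and centralizers of parabolic self-maps I: zero hyperbolic step}, arXiv:2508.02809.
\bibitem{CDG2} M. D. Contreras, S. D\'{\i}az-Madrigal and P. Gumenyuk, \emph{Simultaneous linearization and centralizers of parabolic self-maps II: positive hyperbolic step}, arXiv:2607.19527.
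\bibitem{Co1} C. C. Cowen, \emph{Iteration and the solution of functional equations for functions analytic in the unit disk}, Trans. Amer. Math. Soc. 265 (1981).
\bibitem{Co2} C. C. Cowen, \emph{Commuting analytic functions}, Trans. Amer. Math. Soc. 283 (1984).
\bibitem{DE} A. Douady and C. J. Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. 157 (1986).
\bibitem{Gh} \'E. Ghys, \emph{Sur les groupes engendr\'es par des diff\'eomorphismes proches de l'identit\'e}, Bol. Soc. Brasil. Mat. 24 (1993).
\bibitem{Hi} W. Hindes, \emph{Free semigroups of power series}, arXiv:2609.31582.
\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. 11 (1983).
\bibitem{KL} A. Karlsson and F. Ledrappier, \emph{Linear drift and Poisson boundary for random walks}, Pure Appl. Math. Q. 3 (2007).
\bibitem{Ma} A. I. Mal'cev, \emph{Nilpotent semigroups}, Uch. Zap. Ivanov. Gos. Ped. Inst. 4 (1953).
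\bibitem{Mi} J. Milnor, \emph{Growth of finitely generated solvable groups}, J. Differential Geom. 2 (1968).
\bibitem{MH} M. Morse and G. A. Hedlund, \emph{Unending chess, symbolic dynamics and a problem in semigroups}, Duke Math. J. 11 (1944).
\bibitem{Na} A. Navas, \emph{Growth of groups and diffeomorphisms of the interval}, Geom. Funct. Anal. 18 (2008).
\bibitem{Pr} W. A. Pranger, \emph{Iterations of functions analytic on a disk}, Aequationes Math. 4 (1970).
\bibitem{Ro} J. M. Rosenblatt, \emph{Invariant measures and growth conditions}, Trans. Amer. Math. Soc. 193 (1974).
\bibitem{Sh} A. L. Shields, \emph{On fixed points of commuting analytic functions}, Proc. Amer. Math. Soc. 15 (1964).
\bibitem{Ti} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972).
\end{thebibliography}
\end{document}
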